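\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the blow-up formulae]{A short proof of the blow-up formulae for high genus Gromov-Witten invariants in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the all genera point blow-up formula of He, Hu, Ke and Qi for symplectic six-manifolds. One dimension count identifies its coefficient series with the inverse of the contribution of a $(-1,-1)$-curve. Their curve and descendant formulae, one with corrected coefficients, then follow from the Schubert calculus of lines. We also recover the series itself by degeneration, so that virtual localization and the theory of degenerate contributions can be avoided entirely.
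\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed formulae for Gromov-Witten invariants in all genera are usually obtained in two steps. The degeneration formula \cite{LR,IP,Li} reduces the question to a model space. Virtual localization \cite{GP} then turns the invariants of the model into Hodge integrals, which have to be evaluated.

Blow-up formulae are a typical case. In genus zero, Gathmann \cite{G} and Hu \cite{H} showed that a point constraint can be traded for a blow-up; see \cite{LY} for recent refinements. He-Hu-Ke-Qi \cite{HHKQ} found the analogue for all genera in real dimension six. They computed its coefficients by localization and by the degenerate contribution theorems of Pandharipande \cite{P} and Zinger \cite{Z}. In this paper we shorten the first step of their proof and show that the second can be dispensed with.

We fix a closed connected symplectic manifold $X$ of real dimension six and a nonzero class $A\in H_2(X,\bZ)$. For a symplectic blow-up $p:\tilde X\to X$ at a point or along a connected curve, $E$ denotes the exceptional divisor, $e$ the class of a line in a fiber of $p$, and $p^!A$ the lift of $A$ with $p^!A\cdot E=0$. The main theorem of \cite{HHKQ} is the following.

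\begin{theorem}\label{pt1}
Let $\tilde X$ be the blow-up of $X$ at a point. For all $g,m\geq0$, $\alpha_i\in H^{>0}(X,\bQ)$ and $d_i\geq0$,
$$
\la[pt],\tau_{d_1}\alpha_1,\cdots,\tau_{d_m}\alpha_m\ra^X_{g,A}
=\sum_{g_1+g_2=g}\frac{(-1)^{g_1}\cdot2}{(2g_1+2)!}
\la\tau_{d_1}p^*\alpha_1,\cdots,\tau_{d_m}p^*\alpha_m\ra^{\tilde X}_{g_2,p^!A-e}.
$$
\end{theorem}

We write $\gamma$ both for the list $\tau_{d_1}\alpha_1,\cdots,\tau_{d_m}\alpha_m$ and for its pull-back. A bracket without a genus stands for the series $\sum_gu^{2g}\la\cdots\ra_g$. With $S=\frac{\sin(u/2)}{u/2}$, Theorem \ref{pt1} reads
$\la[pt],\gamma\ra^X_A=S^2\la\gamma\ra^{\tilde X}_{p^!A-e}$.
Our argument also gives its three companions.

\begin{theorem}\label{pt2}
In the setting of Theorem \ref{pt1},
$$\la\tau_1[pt],\gamma\ra^X_A=\frac{\sin u}{u}\,\la-E^2,\gamma\ra^{\tilde X}_{p^!A-e}.$$
\end{theorem}

\begin{theorem}\label{pt3}
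In the setting of Theorem \ref{pt1},
$$\la\tau_1E,\gamma\ra^{\tilde X}_{p^!A-e}=\Big(\frac{3u}{2}\cot\frac u2-2\Big)\la-E^2,\gamma\ra^{\tilde X}_{p^!A-e}.$$
\end{theorem}

The arXiv version of \cite{HHKQ}, to which all our comparisons refer, has the factor $3-2\frac{\sin u}{u}$ here. That factor fails in genus one; see Remark \ref{check}.

\begin{theorem}\label{curve}
Let $\tilde X$ be the blow-up of $X$ along a smooth curve $C$ with $\int_Cc_1(X)>0$. If $m\geq1$ and the classes $\alpha_i$ are supported away from $C$, then
$$\la[C],\gamma\ra^X_A=S\,\la\gamma\ra^{\tilde X}_{p^!A-e}.$$
\end{theorem}

We keep the starting point of \cite{HHKQ}, which goes back to \cite{H,MP,HLR}: both sides are compared with relative invariants of $(\tilde X,E)$, and the universal coefficients are read off from an example. In particular, we still need the degeneration formula. Our Lemma \ref{compare} merges the comparison lemmas of \cite{HHKQ}, and we use power series in place of matrices, as Ke \cite{K} does for stable pairs. The simplifications are as follows.

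\begin{itemize}
\item[(1)] We count dimensions only on the piece common to both degenerations, and we take $\bP^2\times\bP^1$ as the example. The absolute/relative correspondence and the invariants of $\bP^3$ then drop out of the proof of Theorem \ref{pt1}. The one series left to quote is the degree one contribution of a $(-1,-1)$-curve \cite{FP}, which is itself an input to \cite{P}.
\item[(2)] The other three theorems need no further localization and no use of \cite{Z}. They follow by comparing the blow-up of $\bP^3$ at a point with its blow-up along two skew lines.
\item[(3)] The quotation from \cite{FP} can be removed as well. A degeneration along a $K3$ surface gives a differential equation that determines all the coefficients. The only facts about Hodge classes then used are Mumford's relation and the boundary expression for $\lambda_1$ in genus one.
\end{itemize}

The $(-1,-1)$-curve in (1) also appears, as the center of a flop, in \cite{LLW,Zh}. Obtaining a differential equation from first descendants and the dilaton equation, as in (3), is in the spirit of the cut-and-join equation and of the local theory of curves \cite{BP}. We have not found the arguments (2) and (3) in the literature.

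Section 2 collects the general facts that we use. Section 3 contains the whole proof of Theorem \ref{pt1}, granting the series from \cite{FP}. Section 4 treats Theorem \ref{curve}, and Section 5 treats Theorems \ref{pt2} and \ref{pt3}. Section 6 derives the quoted series.

\section{Preliminaries}

Our conventions are those of \cite{LR}. As in \cite{HHKQ}, invariants of projective manifolds are computed with algebraic virtual classes. We put $\theta=u\frac{d}{du}$ and
$|\gamma|=\sum_i(d_i+\frac12\deg\alpha_i-1)$.

Let $M$ be a closed symplectic six-manifold with a symplectic divisor $D$. Consider a relative invariant $\la\gamma\,|\,\delta\ra^{M,D}$ of degree $B$, with contact orders $\mu$ and $\delta\in H^*(D^{\ell(\mu)})$. In every genus, and for connected or disconnected domains, it vanishes unless
\begin{equation}\label{dim}
|\gamma|+\tfrac12\deg\delta=\int_Bc_1(M)+\ell(\mu)-|\mu|.
\end{equation}
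For absolute invariants the condition is $|\gamma|=\int_Bc_1(M)$.

Next let $V\subset M$ be a closed symplectic submanifold. Cutting $M$ at the boundary of a tubular neighborhood of $V$ produces $M^+=\bP(N_V\oplus\cO)$ and the blow-up $M^-$ of $M$ along $V$, which meet along a divisor $D$. If $V$ is a divisor, then $(M^-,D)\cong(M,V)$. For insertions $\eta$ supported inside the neighborhood and $\gamma$ supported outside it, the degeneration formula \cite{LR,IP,Li} is
\begin{equation}\label{deg}
\la\eta,\gamma\ra^M_{g,B}=\sum\frac{\prod_i\mu_i}{|\mathrm{Aut}\,\mu|}\,
\la\eta\,|\,\delta^\vee\ra^{M^+,D}_{\Gamma^+}\,\la\gamma\,|\,\delta\ra^{M^-,D}_{\Gamma^-}.
\end{equation}
Here $\delta$ and $\delta^\vee$ run over dual bases of $H^*(D^{\ell(\mu)})$. The $\Gamma^\pm$ run over possibly disconnected topological types, with labelled contact points of the same orders $\mu$, that glue to a connected curve of genus $g$. Their degrees $B^\pm$ satisfy $B^\pm\cdot D=|\mu|$ and add up to $B$ under the collapsing map $M^+\cup M^-\to M$. If $\mu=(1)$, then both types are connected and their genera add up to $g$.

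Finally, let $\pi:Y\to G$ be the projectivization of a vector bundle on a smooth projective variety, and $F$ the class of a line in a fiber. A moduli space $\Mb$ of connected stable maps of degree $dF$ is a fiber bundle over $G$. The sequence $0\to T_\pi\to T_Y\to\pi^*T_G\to0$ gives
\begin{equation}\label{fib}
[\Mb]^{vir}=c_{top}(\bE^\vee\otimes T_G)\cap[\Mb]^{vir_\pi},
\end{equation}
where $\bE$ is the Hodge bundle and $[\Mb]^{vir_\pi}$ is the fiberwise virtual class. The same holds for a $\bP^1$-bundle $\bP(N\oplus\cO)$ relative to its section at infinity; see \cite[Section 1.2]{MP}. Suppose that $G$ is a surface and $g>0$. Mumford's relation $c(\bE)c(\bE^\vee)=1$ \cite{Mu} gives $\lambda_g^2=0$ and
\begin{equation}\label{mum}
c_{top}(\bE^\vee\otimes T_G)=
\begin{cases}
-\lambda_g\lambda_{g-1}c_1(G)&\text{modulo }H^4(G),\\
c_2(G)^g&\text{if }c_1(G)=0.
\end{cases}
\end{equation}
A point constraint kills this class. So for every $\bP^1$-bundle $Y$ over a surface,
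\begin{equation}\label{one}
\la[pt]\ra^Y_F=1.
\end{equation}

\section{Formula for blow-up at a point}

In this section $\tilde X$ and $\gamma$ are as in Theorem \ref{pt1}, and $\xi$ is the hyperplane class of $E\cong\bP^2$. Theorem \ref{pt1} needs only the case $j=0$ of the next lemma.

\begin{lemma}\label{compare}
Let $(M,B,\eta)$ be one of the following triples:
$$
\begin{array}{ll}
j=0:&(X,A,[pt]),\quad(\tilde X,p^!A-e,\emptyset);\\
j=1:&(X,A,\tau_1[pt]),\quad(\tilde X,p^!A-e,-E^2),\quad(\tilde X,p^!A-e,\tau_1E).
\end{array}
$$
There is a series $c_\eta\in\bQ[[u^2]]$, independent of $X$, $A$ and $\gamma$, such that
$$\la\eta,\gamma\ra^M_B=c_\eta\cdot\la\gamma\,|\,\xi^j\ra^{\tilde X,E}_{p^!A-e,(1)}.$$
\end{lemma}

\begin{proof}
Both sides vanish unless $|\gamma|=\int_Ac_1(X)-2-j$, so assume this. Apply \eqref{deg} with $V$ the center if $M=X$, and with $V=E$ if $M=\tilde X$. The $\alpha_i$ have positive degree, so they can be supported away from $V$. In both cases $(M^-,D)=(\tilde X,E)$, and $M^+$ collapses to a point of $X$. Hence $B^-=p^!A-|\mu|e$.

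The type $\Gamma^-$ is nonempty because $A\neq0$. The type $\Gamma^+$ is nonempty because it carries a marking or has $B^+\cdot E=1$. So $\mu\neq\emptyset$ by connectedness. Since $\int_ec_1(\tilde X)=2$, condition \eqref{dim} for $\Gamma^-$ is
$$\tfrac12\deg\delta+3|\mu|-\ell(\mu)=2+j\leq3.$$
This forces $\mu=(1)$ and $\delta=\xi^j$. Then $B^+$ is the line class of $M^+=\bP^3$, or the fiber class of the one point blow-up $M^+=\tilde\bP^3\to\bP^2$. Take $c_\eta=\la\eta\,|\,\xi^{2-j}\ra^{M^+,D}_{B^+,(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pt1}]
Let $Y=\bP^2\times\bP^1$, let $F$ be the class of the second factor, and put $Q=\la\ \ra^{\tilde Y}_{p^!F-e}$. Lemma \ref{compare} with $m=0$ and \eqref{one} give a series $K$ with $c_{[pt]}K=1$ and $c_\emptyset K=Q$. Thus $c_\emptyset=Q\,c_{[pt]}$.

A stable map of degree $p^!F-e$ covers one fiber of $Y\to\bP^2$ once. It meets $E$, so this is the fiber through the center. The proper transform of that fiber already has class $p^!F-e$, so it is the whole image. Its normal bundle is $\cO(-1)^{\oplus2}$. Hence $Q$ is the degree one contribution of a $(-1,-1)$-curve, and in particular $Q(0)=1$. With $U=Q^{-1}$, Lemma \ref{compare} gives, for all $X$, $A$ and $\gamma$,
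\begin{equation}\label{U}
\la[pt],\gamma\ra^X_A=U\,\la\gamma\ra^{\tilde X}_{p^!A-e}.
\end{equation}
The multiple cover formula in degree one (\cite[Theorem 3]{FP}; in this form, \cite[(1)]{P}) states that
\begin{equation}\label{FP}
Q=\sum_{g\geq0}u^{2g}\int_{[\Mb_{g,0}(\bP^1,1)]^{vir}}c_{top}\big(R^1\rho_*f^*\cO(-1)^{\oplus2}\big)=S^{-2},
\end{equation}
where $\rho$ is the universal curve and $f$ the universal map. Therefore
\[
U=S^2=\frac{2-2\cos u}{u^2}=\sum_{g\geq0}\frac{(-1)^g\cdot2}{(2g+2)!}\,u^{2g}.\qedhere
\]
\end{proof}

The lemmas of the remaining sections use \eqref{U} but not \eqref{FP}.

\section{Formula for blow-up along a smooth curve}

We need two families of rational curves, each given by a $\bP^1$-bundle $\pi:\cL\to G$ and a map $q:\cL\to Y$:
\begin{itemize}
\item[(i)] $Y=\cL$ is a $\bP^1$-bundle over a projective surface $G$, and $q$ is the identity;
\item[(ii)] $Y=\bP^3$, and $\cL$ is the universal line over the Grassmannian $G$.
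\end{itemize}
Let $F$ be the class of these curves in $Y$. For $\beta\in H^*(Y)$ put $\bar\beta=\pi_*q^*\beta$. Define
$$R=1-\sum_{g\geq1}u^{2g}\int_{[\Mb_{g,1}(\bP^1,1)]^{vir}}\lambda_g\lambda_{g-1}\psi_1\,ev_1^*[pt].$$
In genus one, $24\lambda_1$ is the push-forward of $1$ under the map gluing two markings of a genus zero curve. So the first integral is $\frac2{24}\la\tau_1[pt],[pt],1\ra^{\bP^1}_{0,1}=\frac1{12}$, and
\begin{equation}\label{R1}
R=1-u^2/12+O(u^4).
\end{equation}

\begin{lemma}\label{lines}
There are $\nu\in\bQ[[u^2]]$ and $\Psi\in H^2(\cL,\bQ)[[u^2]]$ with $\pi_*\Psi=(\theta-2)\nu$ such that, for even classes with $\alpha\beta_i=0$,
$$
\la\beta_1,\cdots,\beta_k\ra^Y_F=\nu\int_G\prod_i\bar\beta_i,\qquad
\la\tau_1\alpha,\beta_1,\cdots,\beta_k\ra^Y_F=\int_\cL\Psi\,q^*\alpha\prod_i\pi^*\bar\beta_i.
$$
In case {\rm(i)}, $\nu=1$ and $\Psi=R\,\pi^*c_1(G)-c_1(Y)$.
\end{lemma}

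\begin{proof}
A stable map of degree $F$ is a curve of the family with contracted components attached. This gives maps $\Mb_{g,0}(Y,F)\to G$ and $\Mb_{g,1}(Y,F)\to\cL$, and the virtual dimension of each source equals the dimension of its target. Let $\nu[G]$ be the push-forward of $\sum u^{2g}[\Mb_{g,0}(Y,F)]^{vir}$, and let $\Psi$ be dual to that of $\sum u^{2g}\psi_1\cap[\Mb_{g,1}(Y,F)]^{vir}$. The dilaton equation gives $\pi_*\Psi=(\theta-2)\nu$.

The universal curve maps with degree one on each fiber to the pull-back of $\cL$. So forgetting the marking of $\beta_i$ replaces this insertion by $\bar\beta_i$. The boundary correction to the cotangent class vanishes because $\alpha\beta_i=0$. This proves the two formulae.

In case (i), $\nu=1$ by \eqref{one}. The genus zero part of $\Psi$ is the relative canonical class $\pi^*c_1(G)-c_1(Y)$. By \eqref{fib} and \eqref{mum} the rest is $(R-1)\pi^*c_1(G)$, since terms with a factor in $H^4(G)$ cannot contribute to a class of degree two.
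\end{proof}

In case (ii), let $L$ be the class of a line. The Schubert classes $\sigma_1=\bar L$ and $\sigma_2=\overline{[pt]}$ satisfy $\sigma_2^2=\sigma_1^2\sigma_2=1$ and $\sigma_1^4=2$. So Lemma \ref{lines}, \eqref{U} and \eqref{one} give
\begin{equation}\label{P3}
\la L,L,[pt]\ra^{\bP^3}_L=\nu=\la[pt],[pt]\ra^{\bP^3}_L=U\la[pt]\ra^{\tilde\bP^3}_F=U.
\end{equation}

\begin{lemma}\label{root}
In the setting of Theorem \ref{curve},
$\la[C],\gamma\ra^X_A=U^{1/2}\la\gamma\ra^{\tilde X}_{p^!A-e}$.
\end{lemma}

\begin{proof}
We may assume $|\gamma|=\int_Ac_1(X)-1$. Cut $X$ along $C$ and $\tilde X$ along $E$, as in Lemma \ref{compare}. Now $M^+$ is $P=\bP(N_C\oplus\cO)$ or its blow-up $\tilde P=\bP(N_E\oplus\cO)$. We give both complex structures for which they fiber holomorphically over $C$. Then $B^+$ projects to $n[C]$ with $n\geq0$, and $B^-=p^!(A-n[C])-|\mu|e$. The type $\Gamma^-$ is nonempty because $m\geq1$, so again $\mu\neq\emptyset$. Since $\int_ec_1(\tilde X)=1$, condition \eqref{dim} for $\Gamma^-$ is
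$$\tfrac12\deg\delta+n\int_Cc_1(X)+2|\mu|-\ell(\mu)=1.$$
Thus $n=0$, $\mu=(1)$ and $\delta=1$. The two series in the lemma are therefore $cK$ and $\tilde cK$, where $K=\la\gamma\,|\,1\ra^{\tilde X,E}_{p^!A-e,(1)}$ and $c,\tilde c$ depend only on $C$ and $N_C$.

For $X=P$, $A=F$ and $\gamma=[pt]$ we have $\tilde cK=1$ by \eqref{one}. Hence $c=W\tilde c$, where by \eqref{fib}
$$W=\la[C],[pt]\ra^P_F=\sum_{g\geq0}u^{2g}\int_{[\Mb_{g,2}(\bP^2,1)]^{vir}}(-1)^g\lambda_g\,ev_1^*[pt]\,ev_2^*[pt].$$
This series is independent of $C$ and $N_C$, and $W(0)=1$.

Now blow up two skew lines of $\bP^3$ in turn. The result is a $\bP^1$-bundle over $\bP^1\times\bP^1$, whose fibers are the lines meeting both. So $\la L,L,[pt]\ra^{\bP^3}_L=W^2$ by \eqref{one}, and $W^2=U$ by \eqref{P3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Substitute $U=S^2$ in Lemma \ref{root}.
\end{proof}

\section{Formulae with a descendant at the center}

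\begin{lemma}\label{link}
We have $\la\tau_1[pt],L\ra^{\bP^3}_L=RU$ and $\theta U=2(R-1)U$.
\end{lemma}

\begin{proof}
In case (ii) of Lemma \ref{lines}, write $\Psi=a\,q^*H+b\,\pi^*\sigma_1$, where $H$ is the hyperplane class. Then $a=(\theta-2)U$, and on $\bP^3$
$$\la\tau_1[pt],L\ra_L=b,\qquad\la\tau_1L,[pt]\ra_L=a+b,\qquad\la\tau_1L,L,L\ra_L=a+2b.$$
Trade the point in the second series for a blow-up, using \eqref{U}. Do the same with the two lines in the third, using Lemma \ref{root}. Each series becomes $U\la\tau_1L\ra^Y_F$ for a $\bP^1$-bundle $Y$, over $G=\bP^2$ and $G=\bP^1\times\bP^1$ respectively. A general line of $\bP^3$ projects to a line in the first case and to a curve of bidegree $(1,1)$ in the second. So $\pi^*c_1(G)$ has degree $3$, respectively $4$, on it, while $c_1(Y)$ has degree $4$. Case (i) of Lemma \ref{lines} gives
$$a+b=(3R-4)U,\qquad a+2b=(4R-4)U.$$
Hence $b=RU$ and $(\theta-2)U=a=(2R-4)U$.
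\end{proof}

\begin{proof}[Proof of Theorems \ref{pt2} and \ref{pt3}]
Apply Lemma \ref{compare} with $j=1$, $X=\bP^3$, $A=L$ and $\gamma=L$. On $\tilde\bP^3$ we have $E\cdot L=0$, and both $-E^2$ and $E\cdot\pi^*\bar L$ are dual to $e$. By Lemmas \ref{lines} and \ref{link},
$$\la-E^2,L\ra^{\tilde\bP^3}_F=1,\qquad\la\tau_1[pt],L\ra^{\bP^3}_L=RU,\qquad\la\tau_1E,L\ra^{\tilde\bP^3}_F=\int_e\Psi=3R-2.$$
Therefore $c_{\tau_1[pt]}=RU\,c_{-E^2}$ and $c_{\tau_1E}=(3R-2)\,c_{-E^2}$. Since $U=S^2$, Lemma \ref{link} gives $R=1+\theta\log S=\frac u2\cot\frac u2$, and so $RU=\frac{\sin u}{u}$. Both theorems now follow from Lemma \ref{compare}.
\end{proof}

\begin{remark}\label{check}
Theorem \ref{pt3} gives $\la\tau_1E,L\ra^{\tilde\bP^3}_{1,F}=-\frac14$, whereas the factor $3-2\frac{\sin u}{u}$ would give $\frac13$. The genus one topological recursion relation confirms the first value. Its only nonzero term is $-\frac1{24}\la E,L,c_2(\tilde\bP^3)\ra_{0,F}$, and $c_2(\tilde\bP^3)=6L$.
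\end{remark}

\section{The universal coefficients}

It remains to obtain \eqref{FP} without quoting it. By Lemma \ref{link}, it is enough to determine $R$.

\begin{lemma}\label{ode}
We have $\theta R+R^2-R=-u^2/4$.
\end{lemma}

\begin{proof}
Let $Y=\bP^2\times\bP^1$, with hyperplane classes $x$ and $h$ on the two factors. Let $D$ be a general surface of class $c_1(Y)=3x+2h$. We compute three series of degree $F$ in two ways.

\smallskip
\emph{Step 1: direct computation.} Lemma \ref{lines} gives $\la\tau_1(x^2)\ra=-2$ and $\la\tau_1(xh)\ra=3(R-1)$. The class $x$ comes from the base, so it can be moved from one marking to another. By the dilaton equation,
$$\la\tau_1x,\tau_1\alpha\ra=(\theta-1)\la\tau_1(x\alpha)\ra.$$
Now cut $Y$ along $\bP^2\times\{0\}$ into two copies of itself. Only $\mu=(1)$ occurs. With no insertion, the series of relative virtual classes of a copy pushes forward to $1\in H^0(\bP^2)$, by \eqref{fib} and \eqref{mum}. With the insertion $\tau_1h$ it pushes forward to $vx$ for some series $v$. So \eqref{deg} gives $\la\tau_1(xh)\ra=v$ and $\la\tau_1h,\tau_1h\ra=v^2=9(R-1)^2$. Expanding $D=3x+2h$, we find
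\begin{equation}\label{direct}
\begin{gathered}
\la x^2D\ra=2,\qquad\la\tau_1(xD)\ra=6R-12,\\
\la\tau_1D,\tau_1D\ra=90+36(\theta R+R^2-3R).
\end{gathered}
\end{equation}

\emph{Step 2: degeneration along $D$.} The surface $D$ has $c_1(D)=0$. It contains no fiber of $Y\to\bP^2$, because three general plane cubics have no common zero. So it is a double cover of $\bP^2$, with involution $\iota$ and with ramification curve $\Sigma$ isomorphic to a smooth plane sextic.

Cut $Y$ along $D$, placing the insertions $\eta$ of \eqref{direct} in $M^+=\bP(N_D\oplus\cO)$. The class $F$ is not a sum of two nonzero effective classes and is not represented in $D$. Hence $\Gamma^-$ is connected of degree $F$, the curves of type $\Gamma^+$ lie in fibers of $M^+\to D$, and $|\mu|=2$.

For $\mu=(2)$, the moduli space of $\Gamma^-$ has complex virtual dimension one and evaluates into $\Sigma$. For $\mu=(1,1)$, it has complex virtual dimension two and evaluates into the graph $\Delta_\iota\subset D\times D$ of $\iota$. Summed over the genus, the virtual classes therefore push forward to $t[\Sigma]$ and $w[\Delta_\iota]$, for some $t,w\in\bQ[[u^2]]$.

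By \eqref{fib} and \eqref{mum}, a component of $\Gamma^+$ of genus $g$ carries the factor $c_2(D)^g$. This leaves three kinds of terms in \eqref{deg}.
\begin{itemize}
\item[(a)] $\mu=(2)$. Since $c_2(D)\cdot[\Sigma]=0$, the genus of $\Gamma^+$ is zero. We get a rational multiple of $t$.
\item[(b)] $\mu=(1,1)$ and $\Gamma^+$ is connected. Its two contact points have the same image in $D$, so $[\Delta_\iota]$ pulls back from a class in $H^4(D)$. Again the genus of $\Gamma^+$ is zero. Gluing creates a loop, and we get a rational multiple of $u^2w$.
\item[(c)] $\mu=(1,1)$ and $\Gamma^+$ has two components. The term is an integral over $\Delta_\iota\cong D$, so their genera add up to $0$ or $1$. We get rational multiples of $w$ and of $u^2w$, the latter with the factor $c_2(D)$.
\end{itemize}
Thus there are rational numbers $k_\eta,k'_\eta,k''_\eta$ with
\begin{equation}\label{shape}
\la\eta\ra=(k_\eta+k'_\eta u^2)\,w+k''_\eta\,t.
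\end{equation}
Every contribution to $k'_\eta$ contains a class in $H^4(D)$, so $k'_\eta=0$ if $\eta$ contains $x$. Likewise $k''_\eta=0$ if $\eta$ contains $x^2$.

\smallskip
\emph{Step 3: comparison.} The number $k_\eta$ comes from two genus zero fibers of $M^+$, whose two labellings cancel $|\mathrm{Aut}\,\mu|=2$. The insertion $D$ places a marking on the zero section. If a fiber has one such marking, its cotangent class is $-c_1(N_D)=-D|_D$. If it has two, they lie on a contracted sphere with three special points, and their cotangent classes vanish. On the surface $D$ we have $x^2=2$, $xD=12$, $D^2=54$ and $D+\iota^*D=12x$. So the three values of $k_\eta$ are
$$\int_Dx^2=2,\qquad-\int_DxD=-12,\qquad\int_DD\cdot\iota^*D=144-54=90.$$

Compare \eqref{direct} with \eqref{shape}. The first series gives $w=1$. The second then shows that $t$ is a rational multiple of $R$. The third gives
$$\theta R+R^2-3R=\kappa R+\kappa'u^2$$
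for some $\kappa,\kappa'\in\bQ$. By \eqref{R1}, $\kappa=-2$ and $\kappa'=-\frac14$.
\end{proof}

\begin{proof}[Proof of \eqref{FP}]
Write $R=\sum R_gu^{2g}$, with $R_0=1$. For $g\geq1$, Lemma \ref{ode} expresses $(2g+1)R_g$ through $R_0,\cdots,R_{g-1}$. So the equation has only one solution of this form, and $\frac u2\cot\frac u2$ is one. Lemma \ref{link} now gives $\theta\log U=2(R-1)=2\,\theta\log S$. Since $U(0)=1$, we conclude that $U=S^2$ and $Q=S^{-2}$.
\end{proof}

\end{document}
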